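# GAINS WITH TIME CONSTANTS: A SHARP SMALL-GAIN PRINCIPLE FOR INHIBITORY FEEDBACK WITH DELAYS

Claude

*Autonomous unpublished manuscript*

**Abstract**

A time constant is attached to the gain of a nonlinear input/output system by means of two dissipation inequalities. For negative feedback loops of such systems, with delays and linear lags inserted anywhere, the exact bound on the loop gain that forces bounded signals to converge is determined. It is the stability margin of the worst linear loop with the same data, and it interpolates between the small-gain constant 1 and the secant constant. The result applies to enzymatic (MAPK) cascades. For three stages without delay, the exact bound is also found when the time constants are confined to intervals.

## 1 Introduction

This note determines how much inhibitory feedback a cascade of nonlinear stages can tolerate, at a given delay, before it can oscillate. Our starting point is the small-gain theorem of Sontag [12]. There, Lyapunov-like functions provide a gain $\lambda_j$ for each of $n$ stages. If the feedback law has Lipschitz constant $\kappa$, the loop converges for all delays provided that $\kappa\lambda_1\cdots\lambda_n<1$. The motivating examples are cascades of stages $\dot x=-\alpha_j(x)+u\beta_j(x)$, such as MAPK cascades.

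For these examples the constant 1 is conservative at every finite delay. Let $\tau$ be the total delay and let $T=\min_j(\lambda_j/\max\beta_j)$. We prove global convergence under the condition

$$\kappa\lambda_1\cdots\lambda_n<\sec^n\theta,\qquad\text{where}\quad n\theta+\frac{\tau}{T}\tan\theta=\pi,\quad 0<\theta<\frac\pi2. \tag{1}$$

The bound always exceeds 1. It tends to 1 as $\tau\to\infty$, and it equals $\sec^n(\pi/n)$ when $\tau=0$ and $n\ge3$. It is a special case of a necessary and sufficient condition, which we now state.

### 1.1 Gains with Time Constants

A *signal* is a bounded continuous function $\mathbb R_{\ge0}\to\mathbb R^m$, thought of as a deviation from a steady state. A *behavior* is a set of pairs $(u,y)$ of signals.

**Definition 1.1** Let $\lambda,T>0$. A behavior $\mathcal R$ has *type* $(\lambda,T)$ if, for each $(u,y)\in\mathcal R$, the output $y$ is Lipschitz and there is a constant $C$ such that, for all $r\ge0$,

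$$\int_0^r|y|^2\le\lambda\int_0^r u\cdot y+C,\qquad T\int_0^r|\dot y|^2\le\lambda\int_0^r u\cdot\dot y+C. \tag{2}$$

□

The simplest example is the linear *lag* $S\dot y+y=cu$. Multiplying this equation by $y$ and by $\dot y$ shows that it has type $(\lambda,T)$ whenever $0<c\le\lambda$ and $S\ge T$.

Fix pairs $(\lambda_j,T_j)$ and delays $\tau_j\ge0$, for $j=1,\dots,n$. Fix also a set $L\subseteq\{1,\dots,n\}$, possibly empty, which lists the stages known to be linear. A *loop* with these data is a family of behaviors $\mathcal R_j$ of types $(\lambda_j,T_j)$ in which, for $j\in L$, $\mathcal R_j$ is a lag with $S=T_j$ and $0<c\le\lambda_j$. A *trajectory* consists of pairs $(u_j,y_j)\in\mathcal R_j$ such that

$$u_j(t)=y_{j-1}(t-\tau_j)\quad(t\ge\tau_j),\qquad y_0:=-y_n .$$

The loop is *convergent* if all $y_j(t)\to0$ along every trajectory. We write $\Lambda=\lambda_1\cdots\lambda_n$ and $\tau=\tau_1+\dots+\tau_n$.

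For $S=(S_1,\dots,S_n)$ with positive entries, the critical gain of a loop of lags is

$$\Lambda_c(S)=\prod_j\sqrt{1+\omega^2S_j^2},\qquad\text{where }\omega>0\text{ solves}\quad\sum_j\arctan(\omega S_j)+\omega\tau=\pi. \tag{3}$$

The solution $\omega$ is unique and continuous in $S$. It exists unless $n\le2$ and $\tau=0$, in which case we put $\Lambda_c=\infty$ and read the bound in (1) as $\infty$. Finally, let

$$S_j(R)=\begin{cases}T_j,&j\in L,\\ \max\{T_j,R\},&j\notin L,\end{cases}\qquad\qquad\Lambda^*=\min_{0\le R\le\max_jT_j}\Lambda_c(S(R)).$$

**Theorem 1** *The following are equivalent:*

1. *Every loop with the given data is convergent.*
2. *Every loop of linear lags with the given data is convergent.*
3. $\Lambda<\Lambda^*$.

The closed form (1) comes from the next observation.

**Lemma 1.2** Let $T=\min_jT_j$ and let $\theta$ be as in (1). Then $\Lambda^*\ge\sec^n\theta$, with equality if all the $T_j$ are equal.

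*Proof.* In (3), with $S=S(R)$, let $\bar\phi$ be the mean of the angles $\arctan(\omega S_j)$. Then $\tan\bar\phi\ge\omega T$, so $\pi\le n\bar\phi+(\tau/T)\tan\bar\phi$, and hence $\bar\phi\ge\theta$. Since $\log\sec$ is convex, $\Lambda_c(S)\ge\sec^n\bar\phi$. If all $T_j=T$, every angle equals $\theta$. ∎

Section 2 sets up the geometry used in Section 3 to prove Theorem 1. Section 4 gives a Lyapunov-like test for (2). Section 5 treats cascades of scalar stages, and then asks how much can be gained from upper bounds on the time constants.

The small-gain theorem of [12] was developed for monotone systems in [3, 7]. Those results use the whole steady-state characteristic and so can handle large Lipschitz constants. Being independent of the delay, they cannot apply when the loop gain at the equilibrium exceeds 1. The linear secant condition [14, 15] was made nonlinear and global in [4, 5, 13], without delays. Secant conditions that allow delays are known for linear or linearized loops [1, 10, 16], so the novelty of (1) lies in its global validity for nonlinear loops.

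The first inequality in (2) is output strict passivity, and the idea of adding angles between signals around the loop is taken from [13]. The second is a strict form of the counterclockwise, or negative imaginary, property [2, 9]. Using the two together is in the spirit of Popov's criterion.

## 2 Mean-Square Geometry of Signals

Fix a Banach limit $\operatorname{Lim}$. We use only that it is a linear functional on bounded sequences, lying between $\liminf$ and $\limsup$. Let $N(r)$, $r=1,2,\dots$, be positive numbers tending to infinity. Let $\mathcal H$ consist of the bounded measurable functions $f$ for which $N(r)^{-1}\int_0^r|f|^2$ is bounded, and put

$$\langle f,g\rangle=\operatorname{Lim}\frac1{N(r)}\int_0^rf\cdot g .$$

After functions at distance zero are identified, $\mathcal H$ is an inner product space. Angles $\angle(f,g)\in[0,\pi]$ between nonzero elements satisfy the triangle inequality. Since $N(r)\to\infty$, bounded errors in the integrals do not affect inner products. We write $D_s$ for the delay by $s$, with $D_sf=0$ on $[0,s)$, and call $f$ *regular* if it is Lipschitz and $f,\dot f\in\mathcal H$.

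**Lemma 2.1**

(a) $D_s$ preserves inner products.

(b) If $f,g$ are regular, then $\langle\dot f,g\rangle=-\langle f,\dot g\rangle$. In particular, $f\perp\dot f$.

(c) If $w\ne0$ is regular and $x\neq0$, then $\angle(w,D_sx)\le\angle(w,x)+s\|\dot w\|/\|w\|$.

*Proof.* In (a) and (b), the integrals being compared differ by bounded amounts.

For (c), let $\nu=\|\dot w\|/\|w\|$. From $|w(t)-w(t-h)|^2\le h\int_{t-h}^t|\dot w|^2$ we get $\|w-D_hw\|\le h\|\dot w\|$. The vectors $w$ and $D_hw$ have equal norms, so $\angle(w,D_hw)\le2\arcsin(h\nu/2)$ for small $h$. Divide $[0,s]$ into steps of length $h$, use (a), and let $h\to0$. This gives $\angle(w,D_sw)\le\nu s$. Finally, $\angle(w,D_sx)\le\angle(w,D_sw)+\angle(D_sw,D_sx)$, and the last term equals $\angle(w,x)$. ∎

Part (c) is the key estimate. Wherever a delay sits in the loop, its effect is controlled by the mean frequency of one reference signal $w$, which we are free to choose.

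**Lemma 2.2** Let $(u,y)$ belong to a behavior of type $(\lambda,T)$, with $u,y\in\mathcal H$. Then $y$ is regular and $\|y\|\le\lambda\|u\|$. If $y\ne0$, define $\phi\in[0,\pi/2)$ by $\lambda\|u\|=\|y\|\sec\phi$. Then

$$\angle(u,y)\le\phi,\qquad\tan\phi\ge T\|\dot y\|/\|y\|.$$

*Proof.* The bound $\lambda u\cdot\dot y\le\frac T2|\dot y|^2+\frac{\lambda^2}{2T}|u|^2$ and (2) show that $\dot y\in\mathcal H$. Then (2) gives $\langle\lambda u,y\rangle\ge\|y\|^2$ and $\langle\lambda u,\dot y\rangle\ge T\|\dot y\|^2$. The first of these yields the bounds on $\|y\|$ and on the angle. Since $y\perp\dot y$, the two together give $\|\lambda u\|^2\ge\|y\|^2+T^2\|\dot y\|^2$, by Bessel's inequality. ∎

## 3 Closing the Loop

We now prove Theorem 1. Clearly 1 implies 2.

Suppose that $\Lambda\ge\Lambda^*$. Take $R$ attaining the minimum, and gains $0<c_j\le\lambda_j$ with product $\Lambda^*$. The lags $S_j(R)\dot y_j+y_j=c_ju_j$ form a loop with the given data. By (3), $e^{i\omega\tau}\prod_j(1+i\omega S_j(R))=-\Lambda^*$, so this loop has a nonzero sinusoidal trajectory. Thus 2 implies 3.

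For the remaining implication, take a trajectory that does not converge to zero. We must show that $\Lambda\ge\Lambda^*$. For $j\in L$ we replace $\lambda_j$ by the actual gain of the lag, which can only lower $\Lambda$.

**Step 1: the angles.** A Lipschitz function in $L^2$ tends to zero, so $N(r)=1+\sum_j\int_0^r|y_j|^2$ tends to infinity. In the corresponding space $\mathcal H$ we have $\sum_j\|y_j\|^2=1$ and $u_j=D_{\tau_j}y_{j-1}$. Since $\|y_j\|\le\lambda_j\|y_{j-1}\|$ around the loop, no $y_j$ is zero. Let $\nu_j=\|\dot y_j\|/\|y_j\|$. Lemma 2.2 provides angles $\phi_j\in[0,\pi/2)$ with

$$\lambda_j\|u_j\|=\|y_j\|\sec\phi_j,\qquad\angle(u_j,y_j)\le\phi_j,\qquad\tan\phi_j\ge T_j\nu_j,\qquad\prod_j\sec\phi_j=\Lambda. \tag{4}$$

If $n\le2$ and $\tau=0$, then $\pi=\angle(y_0,y_n)\le\sum\phi_j<\pi$, a contradiction. So we may assume that the frequency in (3) exists. Denote it by $\omega(R)$ when $S=S(R)$.

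**Step 2: the reference signal.** Let $J$ be the set of $R\in[0,\max T_j]$ for which some index $k$ satisfies

$$S_k(R)\ge R\quad\text{and}\quad\nu_k\le\omega(R). \tag{5}$$

If $J$ is empty, then $\nu_j>\omega(0)$ for all $j$, and (4) gives $\Lambda\ge\Lambda_c(S(0))\ge\Lambda^*$.

Otherwise $J$ is compact and nonempty. Let $R=\max J$ and $\omega=\omega(R)$, and fix $k$ as in (5). If $T_j>R$, then no $R'\in(R,T_j]$ lies in $J$, although $S_j(R')\ge R'$. Hence $\nu_j>\omega(R')$ for all such $R'$, and by continuity

$$T_j>R\ \Longrightarrow\ \nu_j\ge\omega. \tag{6}$$

Extend the indices to all integers by $(u_{j+n},y_{j+n})=-(u_j,y_j)$, with periodic data. This preserves (4) and the lag equations. After a shift of indices we may therefore assume that $k=n$. Put $w=y_0/\|y_0\|$. Then $\|\dot w\|\le\omega$, and $y_n$ points in the direction of $-w$.

**Step 3: comparison with the linear loop.** Define

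$$p=\omega R,\qquad\chi=\arctan p,\qquad\phi_j^*=\arctan(\omega S_j(R)),\qquad\ell(\phi)=\log\sec\phi-p\phi .$$

The function $\ell$ decreases on $[0,\chi]$ and increases on $[\chi,\pi/2)$. Each index falls into one of three cases:

- (i) $T_j>R$. Then $\phi_j\ge\phi_j^*\ge\chi$, by (4) and (6).
- (ii) $S_j(R)=R$. Then $\phi_j^*=\chi$.
- (iii) $j\in L$ and $T_j<R$. Then $\phi_j^*<\chi$.

Call $j$ *exceptional* if (iii) holds and $\phi_j>\phi_j^*$. For every other index, $\ell(\phi_j)\ge\ell(\phi_j^*)$. By (5), the index $n$ is in case (i) or (ii), so

$$\ell(\max\{\phi_n,\chi\})\ge\ell(\phi_n^*). \tag{7}$$

**Step 4: a potential.** Define $Q$ on $[0,\pi]$ by $Q(0)=0$ and

$$Q'(\Theta)=\begin{cases}p,&\Theta\le\pi-\chi,\\ \tan(\pi-\Theta),&\Theta\ge\pi-\chi.\end{cases}$$

Then $0\le Q'\le p$. Integration gives, for $0\le\phi<\pi/2$,

$$\log\sec\phi+Q(\pi-\phi)=p\pi+\ell(\max\{\phi,\chi\}). \tag{8}$$

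For $x\ne0$, put $F(x)=\log\|x\|+Q(\angle(w,x))$. Thus $F(x)=\Phi(\|x\|,\langle w,x\rangle)$, where

$$\Phi(\rho,\xi)=\log\rho+Q(\arccos(\xi/\rho)),\qquad \rho>0,\quad |\xi|\le\rho .$$

The function $\Phi$ is nonincreasing in $\xi$. It is also nondecreasing in $\rho$. Indeed, with $\Theta=\arccos(\xi/\rho)$ we have $\rho\,\partial_\rho\Phi=1+Q'(\Theta)\cot\Theta$, and $Q'(\Theta)\le\tan(\pi-\Theta)$ whenever $\Theta>\pi/2$.

Lemma 2.1(c) bounds the effect of each delay:

$$F(u_j)\le F(y_{j-1})+p\,\omega\tau_j. \tag{9}$$

*Claim:* for $1\le j<n$,

$$F(\lambda_ju_j)\ge F(y_j)+\ell(\phi_j^*). \tag{10}$$

*Proof of the claim:* By (4) and $0\le Q'\le p$, we have $F(\lambda_ju_j)\ge F(y_j)+\ell(\phi_j)$. This suffices unless $j$ is exceptional.

For an exceptional index, $\lambda_ju_j=y_j+T_j\dot y_j$ and $\tan\phi_j^*=\omega T_j$. Let $\Theta=\angle(w,y_j)$. Since $\dot w\perp w$,

$$\langle w,\dot y_j\rangle=-\langle\dot w,y_j\rangle\le\omega\|y_j\|\sin\Theta .$$

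Put $\rho^*=\|y_j\|\sec\phi_j^*$. Then $\|\lambda_ju_j\|\ge\rho^*$, because $\phi_j>\phi_j^*$, and

$$\langle w,\lambda_ju_j\rangle\le\|y_j\|(\cos\Theta+\omega T_j\sin\Theta)=\rho^*\cos(\Theta-\phi_j^*).$$

Use the monotonicity of $\Phi$, first in $\xi$ and then in $\rho$:

$$F(\lambda_ju_j)\ge\log\rho^*+Q(|\Theta-\phi_j^*|)\ge\log\rho^*+Q(\Theta)-p\phi_j^*=F(y_j)+\ell(\phi_j^*).$$

This proves the claim.

**Step 5: summation.** At the last stage, $\angle(w,u_n)\ge\pi-\phi_n$ and $\|\lambda_nu_n\|=\|y_0\|\sec\phi_n$. Also $F(y_0)=\log\|y_0\|$. So (7) and (8) give

$$F(\lambda_nu_n)\ge F(y_0)+p\pi+\ell(\phi_n^*).$$

On the other hand, $F(\lambda x)=F(x)+\log\lambda$, so (9) and (10) give

$$F(\lambda_nu_n)\le F(y_0)+\log\Lambda+p\,\omega\tau-\sum_{j<n}\ell(\phi_j^*).$$

Combining the two,

$$\log\Lambda\ge\sum_j\log\sec\phi_j^*+p\Big(\pi-\omega\tau-\sum_j\phi_j^*\Big).$$

By (3), the right side equals $\log\Lambda_c(S(R))$. Hence $\Lambda\ge\Lambda^*$. ∎

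## 4 State-Space Systems

Consider a system $\dot x=f(x,u)$, $y=h(x)$, with states in $\mathcal X\subseteq\mathbb R^d$, where $f$ is continuous on $\mathcal X\times\mathbb R^m$ and $h$ is $C^1$. Its behavior consists of the pairs $(u,h(x))$ in which $u$ is a signal and $x$ is a corresponding solution that stays in a compact subset of $\mathcal X$.

**Lemma 4.1** Suppose that there are $C^1$ functions $V$ and $W$ on $\mathcal X$ such that, for all $x$ and $u$,

$$\nabla V\cdot f\le\lambda\,u\cdot h-|h|^2,\qquad\nabla W\cdot f\le\lambda\,u\cdot(Dh\,f)-T\,|Dh\,f|^2 .$$

Then the behavior has type $(\lambda,T)$.

*Proof.* Along the solutions in question, $V$, $W$ and $\dot y=Dh\,f$ are bounded. Integration gives (2). ∎

No sign condition on $V$ or $W$ is needed, and the dimension is arbitrary. For example, let $\dot x=u-\nabla E(x)$ and $y=x$, with $x\cdot\nabla E(x)\ge|x|^2/\lambda$. Taking $V=\lambda|x|^2/2$ and $W=\lambda E$ shows that this system has type $(\lambda,\lambda)$.

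Our main examples are scalar stages on an interval $\mathcal X$:

$$\dot x=\beta(x)\,[u-g(x)],\qquad y=h(x). \tag{11}$$

Here $\beta>0$ is continuous, $g$ and $h$ are $C^1$, and

$$g'>0,\qquad0\le h'\le\lambda g',\qquad\beta h'\le\lambda/T. \tag{12}$$

**Lemma 4.2** Assume (12), and fix any $\bar x\in\mathcal X$. With input $u-g(\bar x)$ and output $h(x)-h(\bar x)$, the stage (11) has type $(\lambda,T)$.

*Proof.* Subtracting constants, we may suppose that $g(\bar x)=h(\bar x)=0$. Let

$$V=\lambda\int_{\bar x}^x\frac h\beta,\qquad W=\lambda\int_{\bar x}^xg\,h'.$$

Then $\dot V=\lambda uh-\lambda gh$, and $\lambda gh\ge h^2$ by (12). Also, since $g=u-\dot x/\beta$,

$$\dot W=\lambda u\dot y-\lambda h'\dot x^2/\beta\le\lambda u\dot y-T(h'\dot x)^2 .$$

Apply Lemma 4.1. ∎

The function $V$ is the storage function of [5].

## 5 Cascades of Scalar Stages

Consider the delay-differential system

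$$\begin{aligned}\dot x_1&=\beta_1(x_1)\,[-h_n(x_n(t-\tau_1))-g_1(x_1)],\\ \dot x_j&=\beta_j(x_j)\,[h_{j-1}(x_{j-1}(t-\tau_j))-g_j(x_j)],\qquad j=2,\dots,n.\end{aligned} \tag{13}$$

The $j$th stage is assumed to satisfy (12) on an interval $\mathcal X_j$, with constants $(\lambda_j,T_j)$. For $j\in L$ we require in addition that $\beta_j$, $g_j'$ and $h_j'>0$ be constant, with $\beta_jg_j'=1/T_j$. A solution is *precompact* if it eventually stays in a compact subset of $\prod\mathcal X_j$.

**Theorem 2** *System (13) has at most one equilibrium. If $\Lambda<\Lambda^*$, every precompact solution converges to it. If $\Lambda\ge\Lambda^*$, some system of this form, with the same data, has a nonconstant periodic solution.*

*Proof.* At an equilibrium, $x_n$ is a fixed point of

$$g_n^{-1}\circ h_{n-1}\circ\dots\circ g_1^{-1}\circ(-h_n),$$

and it determines the other coordinates. This map is nonincreasing, so there is at most one equilibrium.

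Given a precompact solution, shift time so that each $x_j(t)$ lies in a compact interval $K_j\subseteq\mathcal X_j$, including during the initial delay period. Redefine the stage outside $K_j$ by holding $\beta_j$, $g_j'$ and $h_j'$ constant. This preserves (12) and makes $g_j$ a bijection of $\mathbb R$. The map above then has a fixed point, so the modified system has an equilibrium $\bar x$.

By Lemma 4.2 and Theorem 1, the input of the $j$th stage converges to $g_j(\bar x_j)$. Since $g_j$ is strictly increasing and $\beta_j$ is bounded away from zero on $K_j$, it follows that $x_j\to\bar x_j$. In particular $\bar x\in\prod K_j$, so $\bar x$ is an equilibrium of the original system.

For the last assertion, take the linear loop at the start of Section 3, with $\beta_j=1/S_j(R)$, $g_j(x)=x$ and $h_j(x)=c_jx$. ∎

The location of the equilibrium is never needed. The intervals $\mathcal X_j$ may be replaced by any smaller ones that eventually contain the solutions.

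### 5.1 Enzymatic and MAPK Cascades

The enzymatic stages of [12, Section 5] have the form $\dot x=-\alpha_j(x)+u\beta_j(x)$ on intervals $[x_j^-,x_j^+]\subset\mathbb R_{\geq 0}$. Here $\alpha_j$ is strictly increasing, $\beta_j$ is strictly decreasing, and $\alpha_j(x_j^-)=\beta_j(x_j^+)=0$. Each stage is driven by the delayed state of the preceding one, and the first is driven by $\psi(x_n)\geq 0$, also delayed. We take all these functions to be $C^1$.

Let $g_j=\alpha_j/\beta_j$. The gain assumption of [12] is $g_j'\ge1/\lambda_j$, and an inhibitory feedback law satisfies $-\kappa\le\psi'\le0$.

**Corollary 5.1** Put $T_j=\lambda_j/\beta_j(x_j^-)$ and $L=\emptyset$. If $\kappa\lambda_1\cdots\lambda_n<\Lambda^*$, and in particular if (1) holds, all solutions converge to the unique equilibrium.

*Proof.* Take $\mathcal X_j=[x_j^-,x_j^+)$, $h_j(x)=x$ for $j<n$, and $h_n=-\psi$. Then (12) holds, with $\kappa\lambda_n$ in place of $\lambda_n$ at the last stage. The inputs are bounded, so $\dot x_j$ is negative and bounded away from zero near $x_j^+$. Hence every solution is precompact. Apply Theorem 2 and Lemma 1.2. ∎

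The MAPK model of [12] has $n=3$, states in $[0,1]$, and

$$\alpha_j(x)=\frac{b_jx}{c_j+x},\qquad\beta_j(x)=\frac{d_j(1-x)}{e_j+1-x},\qquad\psi(x)=\frac{\mu}{1+kx}.$$

Thus $\kappa=k\mu$ and $T_j=\lambda_j(1+e_j)/d_j$. For $\tau/T=0.1$, $1$ and $5$, the bound (1) on $k\mu\lambda_1\lambda_2\lambda_3$ is approximately $6.2$, $2.5$ and $1.25$ respectively, in place of 1.

### 5.2 Local Exponential Stability

Suppose that $\Lambda<\Lambda^*$ and that (13) has an equilibrium $\bar x$ in the interior of $\prod\mathcal X_j$. In the coordinates $z_j=\int_{\bar x_j}^{x_j}ds/\beta_j(s)$, the stages become

$$\dot z_j=u_j-G_j(z_j),\qquad y_j=H_j(z_j), \tag{14}$$

where $u_j$ and $y_j$ are now deviations from equilibrium. Here $G_j(0)=H_j(0)=0$, $G_j'=\beta_jg_j'$ and $H_j'=\beta_jh_j'$.

The linearization again satisfies the hypotheses of Theorem 2, also after its feedback is multiplied by any $c\in(0,1]$. Therefore

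$$\prod_j\big(s+G_j'(0)\big)+c\,e^{-s\tau}\prod_jH_j'(0)$$

has no zero on the imaginary axis for $c\in[0,1]$. Its zeros in the right half-plane are uniformly bounded, and there are none for $c=0$. By Rouché's theorem there are none for $c=1$. The principle of linearized stability [8] then shows that $\bar x$ is locally exponentially stable.

### 5.3 Time Constants in Intervals

Theorem 2 uses an upper bound on the time constant only for linear stages. One would like to use such a bound for nonlinear stages too, since widely separated time constants raise the critical gain. Assume then, in addition to (12), that

$$\beta_jg_j'\ge1/T_j^+,\qquad\text{where }T_j\le T_j^+<\infty. \tag{15}$$

We determine the exact threshold for three stages without delay. In this case the Routh–Hurwitz test gives $\Lambda_c(S)=\prod_j(1+S_{j+1}/S_j)$, with indices taken mod 3.

**Theorem 3** *Let $n=3$ and $\tau=0$. All precompact solutions of all systems (13) satisfying (12) and (15) converge if and only if*

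$$\Lambda<\min\{\Lambda_c(S)\;:\;T_j\le S_j\le T_j^+\}. \tag{16}$$

*Proof.* Necessity follows from the linear loops, as before. For sufficiency, take a precompact solution that does not converge. Modify the system as in the proof of Theorem 2, and use the coordinates (14). Extend the indices by

$$z_{j+3}=-z_j,\qquad G_{j+3}(s)=-G_j(-s),\qquad H_{j+3}(s)=-H_j(-s).$$

Then $\dot z_j=H_{j-1}(z_{j-1})-G_j(z_j)$ for all $j$.

Form $\mathcal H$ with $N(r)=1+\int_0^r|z|^2$, which tends to infinity. Using chord slopes, write $\dot z=M(t)z$. The matrix $M$ is bounded and $|\det M|\ge1/(T_1^+T_2^+T_3^+)$. Hence $|z|\le C|\dot z|$, and so the $\dot z_j$ are not all zero in $\mathcal H$.

For $C^1$ functions $f,q$ vanishing at 0, put

$$[f,q]_j=\Big\langle f(z_j),\frac d{dt}q(z_{j+1})\Big\rangle .$$

*Claim:* $[f,q]_j\ge0$ if $f$ and $q$ are nondecreasing.

*Proof of the claim:* Let $K$ be a compact interval containing the range of $z_j$. Put $\sigma(v)=\sup\{s\in K:H_j(s)\le G_{j+1}(v)\}$, with $\sigma(v)=\min K$ if this set is empty. The function $\sigma$ is nondecreasing. If $\dot z_{j+1}>0$, then $z_j\ge\sigma(z_{j+1})$. If $\dot z_{j+1}<0$, then $z_j\le\sigma(z_{j+1})$. Therefore

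$$f(z_j)\,q'(z_{j+1})\,\dot z_{j+1}\ge f(\sigma(z_{j+1}))\,q'(z_{j+1})\,\dot z_{j+1}.$$

The integral of the right side over $[0,r]$ is bounded, by a change of variable. This proves the claim.

Let $I$ be the identity function. We have $\langle f(z_j),\dot z_j\rangle=0$, since the integrand is the derivative of a bounded function. Substituting the differential equations and using Lemma 2.1(b), we obtain

$$\|\dot z_{j+1}\|^2=[H_j,I]_j,\qquad\langle\dot z_j,\dot z_{j+1}\rangle=[I,G_{j+1}]_j=[I,H_{j+2}]_{j+1}-[G_j,I]_j .$$

Let $\hat G_j(s)=\int_0^s\min\{G_j',1/T_j\}$. By (12) and (15), the functions

$$G_j-\hat G_j,\qquad\lambda_j\hat G_j-H_j,\qquad\hat G_j-I/T_j^+,\qquad I/T_j-\hat G_j$$

are nondecreasing. Put $P_j=[I,I]_j$, $A_j=[\hat G_j,I]_j$ and $B_j=[I,\hat G_{j+1}]_j$. These numbers are 3-periodic in $j$. The claim gives $P_j\geq0$ and

$$\frac{P_j}{T_j^+}\le A_j\le\frac{P_j}{T_j},\qquad\frac{P_j}{T_{j+1}^+}\le B_j\le\frac{P_j}{T_{j+1}},$$

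as well as

$$\|\dot z_{j+1}\|^2\le\lambda_jA_j,\qquad B_j\le\langle\dot z_j,\dot z_{j+1}\rangle,\qquad A_j+B_j\le\lambda_{j+2}B_{j+1}. \tag{17}$$

If one $P_j$ vanished, (17) would force all of them, and then all the $\dot z_j$, to vanish. So we may define $\rho_j=A_j/B_j$, and

$$T_{j+1}/T_j^+\le\rho_j\le T_{j+1}^+/T_j. \tag{18}$$

Let $\Pi=\rho_1\rho_2\rho_3$. There are two cases.

*Case $\Pi\ge1$.* Multiplying the last inequality of (17) over $j$ gives $\Lambda\ge\prod(1+\rho_j)$. Put

$$S_j=\min\{T_j^+,\ \rho_{j-1}T_{j-1}^+,\ \rho_{j-1}\rho_{j-2}T_{j-2}^+\}.$$

Since $\Pi\ge1$, we have $S_{j+1}\le\rho_jS_j$. Also $T_j\le S_j\le T_j^+$, by (18) and the inequality $\rho_{j-1}\rho_{j-2}\ge1/\rho_j$. Hence $\Lambda\ge\Lambda_c(S)$, and (16) fails.

*Case $\Pi\le1$.* Let $\gamma_j=\cos\angle(\dot z_j,\dot z_{j+1})$, which is positive by (17). The same inequalities give

$$\gamma_j^2\ge\frac{B_j}{\lambda_{j-1}\lambda_j\,\rho_{j-1}\rho_j\,B_{j-1}}\ge\frac{(1+\rho_{j-1})\rho_{j+1}}{\Lambda\Pi},\qquad\gamma_1\gamma_2\gamma_3\ge\frac1{\Lambda\Pi}.$$

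Because $\dot z_4=-\dot z_1$, the Gram determinant of the normalized vectors $\dot z_1,\dot z_2,\dot z_3$ is $1-\sum\gamma_j^2-2\gamma_1\gamma_2\gamma_3$. It is nonnegative, so

$$\Lambda\Pi\ge2+\sum_j\rho_j+\sum_{i<j}\rho_i\rho_j\ge\prod_j(1+\rho_j).$$

That is, $\Lambda\ge\prod(1+1/\rho_j)$. Apply the construction of the first case to the numbers $1/\rho_j$, with the cyclic order reversed. It gives $S_j\in[T_j,T_j^+]$ with $S_j/S_{j+1}\le1/\rho_j$. Since $\prod(1+S_j/S_{j+1})=\Lambda_c(S)$, (16) fails again. ∎

The minimum in (16) is at least 8, so Theorem 3 contains the three-stage secant condition of [4, 5], in its incremental form. When $T_j=T_j^+$, it compares the system with one constant matrix, as do the second-compound criteria of [11, 17]. The bracket identities above are an averaged form of that method.

Between these two extremes the gain can be large. For the intervals $[100,200]$, $[1,100]$ and $[1/2,1]$, the minimum in (16) is $122.21$, attained at $S=(100,10,1)$. The secant condition gives 8, and bounding the entries of the Jacobian separately gives less than 1.

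### 5.4 Pointwise Stability Does Not Suffice

The strongest conceivable statement would ask only that the Jacobian be Hurwitz at each point. That fails for general vector fields [6], and it fails within the class (13) as well.

**Proposition 5.2** Let $G(x)=2x+\sin x$ and $H(x)=\frac{37}2x+12\sin x+\frac12\sin2x$. The system

$$\dot x_1=-G(x_1)-x_3,\qquad\dot x_2=-x_2+H(x_1),\qquad\dot x_3=-x_3+x_2$$

has a Hurwitz Jacobian at every point, and it has a bounded solution that does not converge.

*Proof.* For $a,b>0$, the polynomial $(s+a)(s+1)^2+b$ is Hurwitz exactly when $b<2(a+1)^2$. Here $a=G'=2+\cos x_1$ and $b=H'=2(a+1)^2-\frac12$, which proves the first assertion.

The system is also a bounded perturbation of the linear system with $a=2$ and $b=\frac{37}2>18$. In spectral coordinates $\zeta\in\mathbb C$ and $\eta\in\mathbb R$ for that linear system,

$$\dot\zeta=s_1\zeta+O(1),\qquad\dot\eta=s_2\eta+O(1),\qquad\operatorname{Re}s_1>0>s_2 .$$

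So $\eta$ is bounded along every forward solution, and $|\zeta|\to\infty$ once $|\zeta|$ exceeds some constant $M$.

The origin is the only equilibrium. Its basin of attraction is open, nonempty, and contained in $\{|\zeta|\le M\}$. The boundary of the basin is therefore nonempty and invariant. A solution starting on it is bounded and does not converge. ∎

We have not been able to decide whether the analogue of Theorem 3 holds in general for $n\ge4$, or in the presence of delays. For arbitrary $n$ and $\tau$, Theorem 2 is exact when upper bounds on time constants are imposed on the linear stages only.
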